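\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title{An Explicit Feynman--Kac Formula for Navier--Stokes Equations with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary branching system is constructed for the incompressible Navier--Stokes equation in $\bR^d$. Its tree has finite mean size and a law that does not depend on the data. It returns a random vector which is a polynomial in finitely many values of the data. For bounded data of any size, this vector has moments of all orders and its mean is the velocity, throughout the life span of the solution. Beyond the blow-up time of a three-dimensional flow of finite energy, every moment of order greater than one is infinite at every point. The smallness condition attached to stochastic cascades since the work of Le Jan and Sznitman is thus removed, and the blow-up time is identified as the moment threshold of one explicit random variable. At Reynolds number $\cR$, the resulting unbiased Monte Carlo method reaches accuracy $\eps$ at cost $C\eps^{-2}e^{C\cR}$, and every randomized algorithm is shown to need $c\eps^{-2}e^{c\cR}$ evaluations of the data in the worst case. Finally, the construction is extended to no-slip domains, and to semilinear equations in high dimension with arbitrary maturity.
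\end{abstract}

Keywords: Navier--Stokes equation, Feynman--Kac formula, stochastic cascade, forward-backward stochastic differential system, blow-up, Monte Carlo complexity.

\section{Introduction}

Let $d\ge2$ and $\nu>0$. We study the Navier--Stokes equation in $\bR^d$, written in reversed time:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu+\frac\nu2\Delta u+(u\cdot\nabla)u+\nabla p+f=0,\quad t\le T;\\
&\nabla\cdot u=0,\quad u(T)=G.
\end{aligned}\right.
\end{equation}
The data $G$ and $f$ are bounded and divergence free. There is a unique mild solution on a maximal interval $(T_0,T]$, and it becomes unbounded if $T_0>-\infty$. This is now known to happen for some smooth forces when $d=3$ (see \cite{OpenAI,LeiRen}). For the heat equation, the Feynman--Kac formula writes the solution as the mean of a random variable that can be simulated from the data alone. We ask whether \eqref{NS} has such a formula on the whole of $(T_0,T]$.

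The known probabilistic representations of \eqref{NS} are of two kinds. Those of the first kind are \emph{implicit}. They include the vorticity formula of Busnello, Flandoli and Romito \cite{BFR}, the Lagrangian formulas of Constantin and Iyer \cite{CI} and Zhang \cite{Zhang}, and the forward-backward stochastic differential system (FBSDS) of Delbaen, Qiu and Tang \cite{DQT}:
\begin{equation}\label{FBSDS}
\left\{\begin{aligned}
dX_s&=Y_s\,ds+\sqrt\nu\,dW_s,&X_t&=x;\\
-dY_s&=(f+\widetilde Y_0)(s,X_s)\,ds-\sqrt\nu Z_s\,dW_s,&\quad Y_T&=G(X_T).
\end{aligned}\right.
\end{equation}
Here $\widetilde Y_0=\nabla p$ is produced from the field $Y_t(t,\cdot)=u(t,\cdot)$ by a further backward equation on an infinite horizon. These representations allow large data. However, their particles are driven by the unknown velocity, so a fixed point problem equivalent to \eqref{NS} remains to be solved.

Those of the second kind are \emph{explicit}. They use branching processes, as McKean \cite{McKean} did for the KPP equation. Le Jan and Sznitman \cite{LS} wrote the Fourier transform of $u$ as the mean of a product along a random binary tree. Their cascade was developed in \cite{Bha,DPT}, and Ossiander \cite{Oss} moved it to physical space. All these formulas need small data or short time. The reason is that the modulus of a product retains none of the cancellations of the equation: it is governed by a scalar majorizing equation of the type that Montgomery-Smith \cite{MS} showed to blow up. Morandin \cite{Mor} overcame this obstacle for a model ordinary differential equation by resummation. Bl\"omker, Romito and Tribe \cite{BRT} replaced the representation by a sequence of pruned approximations, which converges in some cases. The same restriction limits the branching methods for semilinear equations and backward SDEs \cite{HOTTW}.

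In this paper we give an explicit formula that needs no smallness. Let $\xi$ be a standard Gaussian vector in $\bR^d$ and let $U$ be uniform on $(0,1)$ and independent of $\xi$. An independent fair coin selects a vector $\zeta$ and a bilinear map $\cB$ on $\bR^d$ from the two lines
\begin{equation}\label{marks}
\begin{aligned}
\zeta&=\xi,&\cB(a,b)&=2(\xi\cdot a)b;\\
\zeta&=\xi/U,\quad&\cB(a,b)&=2\big[(\xi\cdot a)(\xi\cdot b)\xi-(a\cdot b)\xi-(\xi\cdot b)a-(\xi\cdot a)b\big].
\end{aligned}
\end{equation}
A particle of generation $n$ has the rate $\lambda=\lambda_n:=\sqrt{n+1}$. With probability $3/4$ it is \emph{diffusive}, and its lifetime $\tau$ has density $\lambda e^{-\lambda s}$. With probability $1/4$ it is \emph{convective}, and $\tau$ has density $\sqrt{\lambda/(\pi s)}\,e^{-\lambda s}$. If it is born at $(t,x)$, its value is
\begin{equation}\label{rec}
\Xi(t,x)=\begin{cases}
\frac43G\big(x+\sqrt{\nu(T-t)}\,\xi\big),&\text{diffusive, }t+\tau\ge T;\\[2pt]
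\frac43\big[\frac12(\Xi'+\Xi'')+\frac1\lambda f\big]\big(t+\tau,x+\sqrt{\nu\tau}\,\xi\big),&\text{diffusive, }t+\tau<T;\\[2pt]
0,&\text{convective, }t+\tau\ge T;\\[2pt]
4\sqrt{\frac{\pi}{\nu\lambda}}\,\cB(\Xi',\Xi'')\big(t+\tau,x+\sqrt{\nu\tau}\,\zeta\big),&\text{convective, }t+\tau<T,
\end{cases}
\end{equation}
where $\Xi'$ and $\Xi''$ are the values of two independent particles of generation $n+1$. From now on $\Xi$ denotes the value of the particle of generation $0$. Our main result is the following.

\begin{thm}\label{thm-intro}
The recursion \eqref{rec} ends after a number of steps with finite mean. For all bounded data and all $t\in(T_0,T]$, the vector $\Xi(t,x)$ has moments of all orders, and
$$u(t,x)=E\,\Xi(t,x),\qquad x\in\bR^d.$$
If moreover $d=3$, $G\in H^2$ and $\sup_t\|f(t)\|_{H^2}<\infty$, then $E|\Xi(t,x)|^q=\infty$ for every $t<T_0$, every $x\in\bR^3$ and every $q>1$.
\end{thm}

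The formula therefore lasts exactly as long as the solution does. It also gives the fields $Y$ and $Z$ of FBSDS \eqref{FBSDS} without any fixed point (Theorem \ref{main}).

The mechanism lies in the second line of \eqref{rec}. Averaging two independent copies leaves the mean unchanged and halves the variance. The variance then obeys a damped Riccati inequality whose source is the \emph{true} velocity, with all its cancellations. The damping wins once the branching rate exceeds a multiple of $\sup|u|^2/\nu$. Since $\lambda_n\to\infty$, this occurs in late generations for every bounded solution, and since $\lambda_n=o(n)$, the tree stays finite.

The formula also settles the cost of Monte Carlo computation for \eqref{NS} with bounded data. (A probabilistic algorithm on a grid was proposed, without analysis, in \cite[Section 6]{DQT}.) If $|u|\le K$ on $[0,T]$ and $\cR=K^2T/\nu$, then $C\eps^{-2}e^{C\cR}$ operations give $u(0,x)$ with root mean square error $\eps K$. No randomized algorithm can improve the power of $\eps$ or the exponential growth in $\cR$ (Theorem \ref{cost}).

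Several ingredients are borrowed. The second line of \eqref{marks} is a variant of the Brownian formula for the pressure in \cite[Section 3]{DQT}, and the sampling of the Oseen kernel goes back to \cite{Oss}. Gamma lifetimes are used in \cite{HOTTW} to absorb singular weights. Closing a truncated tree with the true solution is the device of \cite{LS}. Closest to our averaging step is the work of Warin \cite{Warin}, who observed numerically that nested averaging lengthens the maturities reached by branching methods. Extra branching that leaves the equation unchanged also appears in the voting models of An, Henderson and Ryzhik \cite{AHR} for scalar reaction-diffusion equations. Long maturities have been reached for semilinear equations, at the price of a bias, in \cite{BTWZ,HJK}. To our knowledge, no exact branching formula for \eqref{NS} was known on the whole life span, even for $d=2$.

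The paper is organized as follows. Section 2 contains notations and two auxiliary identities. In Section 3 the branching system is defined and the main theorem is stated in full. It is proved in Section 4, together with global results. Section 5 treats the cost of approximation. Section 6 is devoted to no-slip domains and to semilinear equations. Lemmas \ref{instab} and \ref{stab} are proved in the appendix.

\section{Preliminaries}

\subsection{Notations}

All functions are Borel and defined everywhere. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the supremum norm, and $\|\cdot\|_m$ for the norm of the Sobolev space $H^m$. The average of $g$ over a set $Q$ is $\langle g\rangle_Q$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Let $\|\cB\|$ be the norm of the bilinear map in \eqref{marks}. Since $\|\cB\|\le2|\xi|^3+6|\xi|$, it has moments of all orders. We put
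$$\beta:=\big(E\|\cB\|^2\big)^{1/2}\ge1 .$$

Let $P_s=e^{s\nu\Delta/2}$ and $\dv(\phi\otimes\psi)=\sum_i\partial_i(\phi^i\psi)$. For bounded vector fields $\phi,\psi$ and $s>0$, set
\begin{equation}\label{K}
\cK_s(\phi,\psi):=\dv P_s(\phi\otimes\psi)+\frac\nu2\int_s^\infty\nabla\dv\dv P_r(\phi\otimes\psi)\,dr .
\end{equation}
As $(-\Delta)^{-1}=\frac\nu2\int_0^\infty P_r\,dr$, this is the usual operator $P_s\mathbf P\dv(\phi\otimes\psi)$, where $\mathbf P$ is the Leray projection. Clearly $P_r\cK_s=\cK_{r+s}$. A \emph{mild solution} of \eqref{NS} on $[t_0,T]$ is a bounded function $u$ such that
\begin{equation}\label{mild}
u(t)=P_{T-t}G+\int_0^{T-t}\big[P_sf+\cK_s(u,u)\big](t+s)\,ds,\qquad t_0\le t\le T.
\end{equation}

\subsection{Auxiliary results}

\begin{lem}\label{oseen}
For bounded $\phi,\psi$ and $s>0$,
$$\cK_s(\phi,\psi)(x)=(\nu s)^{-1/2}E\big[\cB(\phi,\psi)(x+\sqrt{\nu s}\,\zeta)\big].$$
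In particular, $\|\cK_s(\phi,\psi)\|_\infty\le\beta(\nu s)^{-1/2}\|\phi\|_\infty\|\psi\|_\infty$.
\end{lem}

\begin{proof}
Differentiating the Gaussian kernel, we have for bounded $g$
\begin{align*}
\partial_iP_sg(x)&=(\nu s)^{-1/2}E\big[\xi_i\,g(x+\sqrt{\nu s}\,\xi)\big],\\
\partial_i\partial_j\partial_kP_rg(x)&=(\nu r)^{-3/2}E\big[(\xi_i\xi_j\xi_k-\delta_{ij}\xi_k-\delta_{ik}\xi_j-\delta_{jk}\xi_i)\,g(x+\sqrt{\nu r}\,\xi)\big].
\end{align*}
Take $g=\phi^i\psi^j$ and sum over repeated indices. The measure $\frac\nu2(\nu r)^{-3/2}dr$ on $(s,\infty)$ is $(\nu s)^{-1/2}$ times the law of $s/U^2$. So the two terms of \eqref{K} correspond to the two lines of \eqref{marks}, and the factor $2$ compensates for the coin.
\end{proof}

This bound and the contraction principle give the standard local theory (see \cite{GIM}). If $|G|\le K'<K$ and $|f|\le F$, a mild solution exists and is bounded by $K$ during a time depending only on $K',K,F,\nu$ and $d$. It is unique and can be restarted at any time. It extends to a maximal interval $(T_0,T]$, on which it is unbounded if $T_0>-\infty$. We shall also use the singular Gronwall inequality \cite[Lemma 7.1.1]{Henry}: for bounded $D,e\ge0$ on a bounded interval,
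\begin{equation}\label{gron}
D(\theta)\le e(\theta)+C\int_0^\theta\frac{D(s)\,ds}{\sqrt{\theta-s}}\quad\Longrightarrow\quad D(\theta)\le e(\theta)+C'\int_0^\theta\frac{e(s)\,ds}{\sqrt{\theta-s}} .
\end{equation}

\begin{lem}\label{damped}
Let $u$ be a mild solution on $[t_0,T]$. For every $\lambda>0$ and $t\in[t_0,T]$,
$$u(t)=e^{-\lambda(T-t)}P_{T-t}G+\int_0^{T-t}e^{-\lambda s}\big[P_s(\lambda u+f)+\cK_s(u,u)\big](t+s)\,ds .$$
\end{lem}

\begin{proof}
By \eqref{mild} and the semigroup property,
$$u(t)=P_ru(t+r)+\int_0^r\big[P_sf+\cK_s(u,u)\big](t+s)\,ds,\qquad0\le r\le T-t.$$
Put $r=\tau\wedge(T-t)$ with $\tau$ exponential of rate $\lambda$, and take expectations.
\end{proof}

\section{The branching system associated with the Navier--Stokes equation}

We allow any sequence of rates such that
\begin{equation}\label{rates}
0<\lambda_0\le\lambda_1\le\cdots,\qquad\lambda_n/n\to0 .
\end{equation}

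\begin{defn}
Particles are labelled by the finite words $v$ in the letters $1,2$. The generation of $v$ is its length $|v|$, and its children are $v1$ and $v2$. The particles carry independent marks. The mark of $v$ consists of a type and a lifetime $\tau_v$, drawn as in Section 1 with $\lambda=\lambda_{|v|}$, and of an independent copy of $(\xi,\zeta,\cB)$. For a start at time $t$, we say that $v$ is \emph{born} if it is the root or if the lifetimes of its strict ancestors add up to less than $T-t$. The random fields $\Xi_v$ are defined by \eqref{rec}, with the mark of $v$ and with $(\Xi',\Xi'')=(\Xi_{v1},\Xi_{v2})$. We write $\Xi$ for the field at the root.
\end{defn}

The next lemma, applied to each subtree, shows that this definition makes sense almost surely. Note that $\Xi_{v1}$, $\Xi_{v2}$ and the mark of $v$ are independent.

\begin{lem}\label{size}
The mean number of particles born is at most $\sum_{n\ge0}2^{-n}e^{15\lambda_n(T-t)}$, which is finite.
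\end{lem}

\begin{proof}
For either type, $Ee^{-\mu\tau_v}\le(1+\mu/\lambda_{|v|})^{-1/2}$. If $\mu=15\lambda_n$ and $|v|<n$, this is at most $1/4$. By Markov's inequality, each of the $2^n$ particles of generation $n$ is born with probability at most $4^{-n}e^{15\lambda_n(T-t)}$. The series converges by \eqref{rates}.
\end{proof}

For an integer $m>d/2$, we shall refer to the assumption
\begin{equation}\label{Hm}
G\in H^m,\qquad\sup_{t\le T}\|f(t)\|_m<\infty .
\end{equation}
Theorem \ref{thm-intro} is contained in Lemma \ref{size} and the following result.

\begin{thm}\label{main}
Assume \eqref{rates} and $\lambda_n\to\infty$. Let $G$ and $f$ be bounded and divergence free, and let $u$ be the mild solution of \eqref{NS} on its maximal interval $(T_0,T]$.

(i) For $t_0\in(T_0,T]$ and $1\le q<\infty$, the moment $E|\Xi|^q$ is bounded on $[t_0,T]\times\bR^d$, and $E\,\Xi=u$ there.

(ii) Under \eqref{Hm}, also $\sup_{t_0\le t\le T}E\|\Xi(t,\cdot)\|_m^2<\infty$, and $E\,\Xi(t,\cdot)=u(t)$ in $H^m$. In particular, the $H^m$-solution of FBSDS \eqref{FBSDS} given by \cite[Theorem 3.1]{DQT} satisfies
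$$Y_t(t,\cdot)=E\,\Xi(t,\cdot),\qquad Z_t(t,\cdot)=E\,\nabla\Xi(t,\cdot).$$

(iii) For $t<T_0$ and $q>1$, we have $\sup_xE|\Xi(t,x)|^q=\infty$. If the data are periodic, or if $d=3$ and \eqref{Hm} holds, then $E|\Xi(t,x)|^q=\infty$ for every $x$.
\end{thm}

\begin{rmk}
The rates must be unbounded. Suppose that $\lambda_n\le\lambda$, that $f=0$ and that $G$ is constant, so that $u\equiv G$. Let $g(\theta)=\inf_vE|\Xi_v(T-\theta,0)|$. The fields $\Xi_v$ do not depend on $x$. Keeping the first and last lines of \eqref{rec} and the first line of \eqref{marks}, we find
$$g(\theta)\ge c|G|+c\int_0^\theta g(s)^2\,ds,\qquad0\le\theta\le1,$$
with $c=c(\lambda,\nu)$. Hence $E|\Xi(T-1,0)|=\infty$ when $c^2|G|>1$.
\end{rmk}

\section{Proof of Theorem \ref{main} and global results}

\subsection{Before the blow-up time}

Assertion (i) is part of the following proposition, which also covers constant rates.

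\begin{prop}\label{key}
Assume \eqref{rates}. Let $u$ be a mild solution on $[t_0,T]$, let $K>0$, and suppose that $|u|\le K$ and $|f|\le F$. Suppose also that, for some $n_0$,
\begin{equation}\label{lam}
\lambda_{n_0}\ge\max\big\{576\pi\beta^2K^2/\nu,\ 2F/K\big\}.
\end{equation}
Then $E\,\Xi=u$ and $E|\Xi|^2$ is bounded on $[t_0,T]\times\bR^d$. If $n_0=0$, then $E|\Xi|^2\le12K^2$. If $\lambda_n\to\infty$, then every moment of $\Xi$ is bounded.
\end{prop}

\begin{proof}
All suprema are taken over $[t_0,T]\times\bR^d$.

\textbf{Step 1. Truncation.} Fix a large integer $N$. Put $\Xi^N_v:=u$ for $|v|=N$, and define $\Xi^N_v$ for $|v|<N$ by \eqref{rec}. For $q\ge2$ and $|v|=n$, set $M_n(q):=\sup E|\Xi^N_v|^q$. Given the mark of $v$, its two children are independent and are evaluated at a deterministic point. Hence
\begin{equation}\label{crude}
M_n(q)\le C\big(1+M_{n+1}(q)\big)^2,
\end{equation}
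with $C$ independent of $n$ and $N$. In particular, all these moments are finite.

We claim that $E\,\Xi^N_v=u$ for all $|v|\le N$. Suppose that this holds for the children of $v$, and write $\lambda=\lambda_{|v|}$. The diffusive type contributes to $E\,\Xi^N_v(t,\cdot)$ the amount
$$e^{-\lambda(T-t)}P_{T-t}G+\int_0^{T-t}e^{-\lambda s}P_s(\lambda u+f)(t+s)\,ds .$$
By independence, bilinearity and Lemma \ref{oseen}, the convective type contributes
$$\int_0^{T-t}\frac{e^{-\lambda s}}{\sqrt{\nu s}}E\big[\cB(u,u)(t+s,\cdot+\sqrt{\nu s}\,\zeta)\big]ds=\int_0^{T-t}e^{-\lambda s}\cK_s(u,u)(t+s)\,ds .$$
The sum equals $u(t)$ by Lemma \ref{damped}. The claim follows by backward induction.

\textbf{Step 2. The second moment.} Write $S_n=M_n(2)$. At any fixed point, the children of a particle $v$ of generation $n$ are independent and have mean $u$. Therefore
\begin{equation}\label{var}
E\Big|\frac{\Xi^N_{v1}+\Xi^N_{v2}}2+\frac f{\lambda_n}\Big|^2=\Big|u+\frac f{\lambda_n}\Big|^2+\frac12E\big|\Xi^N_{v1}-u\big|^2\le\Big(K+\frac F{\lambda_n}\Big)^2+\frac12S_{n+1}.
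\end{equation}
The right-hand side also bounds $|G|^2$. Adding the convective type, we obtain
\begin{equation}\label{ric}
S_n\le\frac43\Big(K+\frac F{\lambda_n}\Big)^2+\frac23S_{n+1}+\frac{4\pi\beta^2}{\nu\lambda_n}S_{n+1}^2 .
\end{equation}
If $n\ge n_0$ and $S_{n+1}\le12K^2$, then \eqref{lam} gives $S_n\le3K^2+8K^2+K^2$. Since $S_N\le K^2$, we conclude that
\begin{equation}\label{twelve}
S_n\le12K^2,\qquad n_0\le n\le N .
\end{equation}
Applying \eqref{crude} another $n_0$ times, we bound $S_0$ independently of $N$.

\textbf{Step 3. Higher moments.} Let $\lambda_n\to\infty$ and $q>2$, and write $M_n=M_n(q)$. For $a,b,h\ge0$, by distinguishing which of the three is largest,
$$(a+b+h)^q\le a^q+b^q+C\big[a^{q-1}(b+h)+b^{q-1}(a+h)+h^q\big].$$
For $n\ge n_0$, apply this with $a=|\Xi^N_{v1}|$, $b=|\Xi^N_{v2}|$ and $h=K\ge2F/\lambda_n$. By independence, H\"older's inequality and \eqref{twelve}, the diffusive type contributes to $M_n$ at most
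$$(2/3)^{q-1}M_{n+1}+CKM_{n+1}^{1-1/q}+CK^q .$$
Young's inequality then provides $C_q\ge1$ such that
$$M_n\le\frac34M_{n+1}+C_qK^q+C_q(\nu\lambda_n)^{-q/2}M_{n+1}^2 .$$
Choose $n_1\ge n_0$ with $(\nu\lambda_{n_1})^{q/2}\ge64C_q^2K^q$. Backward induction gives $M_n\le8C_qK^q$ for $n_1\le n\le N$. By \eqref{crude}, $M_0$ is bounded independently of $N$.

\textbf{Step 4. Passage to the limit.} The truncated value at the root equals $\Xi(t,x)$ if no particle of generation $N$ is born. By Lemma \ref{size}, almost surely this is the case for all large $N$. The truncated values have mean $u(t,x)$ and are bounded in $L^2(\bP)$, so $E\,\Xi(t,x)=u(t,x)$. The moment bounds follow from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Recall that $\|\phi\psi\|_m\le C(\|\phi\|_\infty\|\psi\|_m+\|\phi\|_m\|\psi\|_\infty)$. This estimate, the local theory in $H^m$ and \eqref{gron} show that $K_m:=\sup_{[t_0,T]}\|u(t)\|_m$ is finite.

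The lifetimes and displacements in \eqref{rec} do not depend on $x$, so \eqref{rec} is a recursion for random elements of $H^m$. Translations are isometries of $H^m$, the identity in \eqref{var} holds in any Hilbert space, and $\|\cB(\phi,\psi)\|_m\le C\|\cB\|\|\phi\|_m\|\psi\|_m$. Thus \eqref{ric} holds for $S_n=\sup_tE\|\Xi^N_v(t,\cdot)\|_m^2$, with $K$, $F$ and $\beta$ replaced by $K_m$, $\sup_t\|f(t)\|_m$ and $C\beta$. Steps 2 and 4 now apply unchanged.

By \cite[Theorem 3.1]{DQT}, $Y_t(t,\cdot)$ is a strong solution of \eqref{NS}, hence equals $u(t)$, and $Z_t(t,\cdot)$ is its gradient. This gives the last assertion.
\end{proof}

\subsection{Beyond the blow-up time}

Dividing $x$, $u$, $f$ and $\Xi$ by $\sqrt\nu$, we may assume in this subsection that $\nu=1$. Let $T_0>-\infty$. We first show that $u$ concentrates on small parabolic cylinders.

\begin{lem}\label{conc}
There are $c>0$ and a sequence of triples $(s,y,r)$ along which $s>T_0$, $s\to T_0$, $r\to0$, $|u(s,y)|\to\infty$ and
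$$\langle|u|\rangle_{[s,s+r^2]\times B(y,r)}\ge c/r .$$
\end{lem}

\begin{proof}
For $t_1>T_0$, let $K$ be the supremum of $|u|$ on $[t_1,T]\times\bR^d$. Pick $(s,y)$ in this set with $|u(s,y)|\ge K/2$. As $t_1\downarrow T_0$, we have $K\to\infty$ and $s\to T_0$.

Apply Lemma \ref{damped} at $(s,y)$ with $\lambda=64\pi\beta^2K^2$. The quadratic term is at most $\beta K^2\sqrt{\pi/\lambda}=K/8$, and the terms in $G$ and $f$ stay bounded. So for large $K$, with $\tau$ exponential of rate $\lambda$,
$$E\big[|u|(s+\tau,y+\sqrt\tau\,\xi)\,1_{\{s+\tau<T\}}\big]\ge K/4 .$$
The pair $(\lambda\tau,\sqrt{\lambda\tau}\,\xi)$ has a density that does not depend on $\lambda$. There is $\ell=\ell(d)$ such that, with probability at least $7/8$, this pair falls in the part of $[0,\ell^2]\times B(0,\ell)$ where its density is at most $\ell$. The complementary event contributes at most $K/8$. With $r=\ell/\sqrt\lambda$, the average of $|u|$ over $[s,s+r^2]\times B(y,r)$ is therefore at least $cK$, and $Kr$ is a constant.
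\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Fix $t<T_0$ and $q>1$. Let $g_n:=E|\Xi_v|^q\in[0,\infty]$ for $|v|=n$. Take $(s,y,r)$ from Lemma \ref{conc} with $r$ small, and put
$$N=\lfloor1/r\rfloor,\qquad Q_k=[s-2kr^2,\,s-(2k-1)r^2]\times B(y,r),\quad0\le k<N .$$
By \eqref{rates}, $r^2\lambda_N\to0$. Also $Nr^2\to0$, so all the $Q_k$ lie between the times $(t+T_0)/2$ and $T$. Set $\gamma_k=\langle g_{N-k}\rangle_{Q_k}$.

\textbf{Step 1. The first cylinder.} Assertion (i) applies to the shifted rates $(\lambda_{N+n})_{n\ge0}$. Hence $g_N\ge|u|^q$ on $Q_0$, and $\gamma_0\ge cr^{-q}$ by Jensen's inequality.

\textbf{Step 2. Amplification.} Let $n=N-k-1$. Consider a particle $v$ of generation $n$ born at $(t',x')\in Q_{k+1}$. Restrict to the event that it is convective and uses the first line of \eqref{marks}. For $(t'',x'')\in Q_k$ we have $r^2\le t''-t'\le3r^2$ and $|x''-x'|\le2r$. So, on this event, the point $(t'',x'')$ where $v$ branches has density at least $c\lambda_n^{1/2}r^{-d-1}$ on $Q_k$, and there
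$$|\Xi_v(t',x')|\ge c\lambda_n^{-1/2}r^{-1}\,\big|(x''-x')\cdot\Xi_{v1}(t'',x'')\big|\,\big|\Xi_{v2}(t'',x'')\big| .$$
For any $a,x''\in\bR^d$, the average of $|(x''-x')\cdot a|^q$ over $x'\in B(y,r)$ is at least $cr^q|a|^q$. Average over $(t',x')\in Q_{k+1}$ and use Fubini's theorem, independence and Jensen's inequality. This gives
$$\gamma_{k+1}\ge c\,r\lambda_n^{(1-q)/2}\langle g_{n+1}^2\rangle_{Q_k}\ge\mu\gamma_k^2,\qquad\mu:=c\,r\lambda_N^{(1-q)/2},$$
with $c=c(d,q)$. By Step 1, $\mu\gamma_0\ge c(r^2\lambda_N)^{(1-q)/2}\to\infty$. For small $r$ we thus have $\mu\gamma_0\ge2$ and $\mu\le1$. Since $\mu\gamma_{k+1}\ge(\mu\gamma_k)^2$,
$$\langle g_1\rangle_{Q_{N-1}}\ge2^{2^{N-1}} .$$

\textbf{Step 3. The root.} Let $V_1,V_2,V_3$ be independent and identically distributed. The identity $2V_1=(V_1+V_2)+(V_1+V_3)-(V_2+V_3)$ shows that $E|V_1+V_2|^q\ge(2/3)^qE|V_1|^q$. Fix $R>0$ and let $|x-y|\le R$. The branching point of a diffusive root started at $(t,x)$ has a density which is bounded below on $Q_{N-1}$, uniformly in $r$. Therefore
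$$g_0(t,x)\ge c\,r^{d+2}\big(2^{2^{N-1}}-C\big),$$
with $c,C$ independent of $r$. The right-hand side tends to infinity as $r\to0$. Taking $x=y$ proves the first claim. If the points $y$ stay bounded, we get $g_0(t,x)=\infty$ for every $x$.

For periodic data, $y$ can be taken in a fixed cell. Let $d=3$ and assume \eqref{Hm}. The energy equality shows that $|u|^3+|p|^{3/2}+|f|^3$ is integrable on $(T_0,T)\times\bR^3$. By \cite[Proposition 1]{CKN}, if the integral of this function over a parabolic cylinder of given radius is small enough, then $|u|$ is bounded, by a constant depending only on the radius, on the cylinder of half the radius with the same vertex. Using vertices $(T_0,x)$ with $|x|$ large, we see that $u$ is bounded on $(T_0,T]$ outside some ball. Since $|u(s,y)|\to\infty$, the points $y$ stay bounded.
\end{proof}

\subsection{Global results}

\begin{cor}
Assume \eqref{rates} and $\lambda_n\to\infty$.

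(i) If $d=2$ and $f=0$, then $u=E\,\Xi$ on $(-\infty,T]\times\bR^2$ for every bounded divergence-free $G$.

(ii) If $d=3$ and \eqref{Hm} holds, then the solution is global if and only if $E|\Xi(t,0)|^2<\infty$ for all $t<T$.
\end{cor}

\begin{proof}
Bounded planar data generate global solutions \cite{GMS}. Both claims now follow from Theorem \ref{main}.
\end{proof}

\section{Approximation of the Navier--Stokes equation}

Given $K,T>0$, call the divergence-free data $(G,f)$ \emph{admissible} if $|f|\le K^3/\nu$ and the mild solution exists on $[0,T]$ with $|u|\le K$. A \emph{randomized algorithm} knows $K$, $T$ and $\nu$. It evaluates $G$ and $f$ at points chosen adaptively and at random, and then returns a vector. It has \emph{accuracy} $\eps$ if, for all admissible data, this vector approximates $u(0,0)$ with root mean square error at most $\eps K$. Its \emph{cost} is the supremum over admissible data of the mean number of evaluations.

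Take the infimum of the cost over algorithms of accuracy $\eps$, and then the supremum over all $K,T,\nu$ with $K^2T/\nu\le\cR$. Denote the result by $\mathsf N(\eps,\cR)$. Define $\mathsf N_0(\eps,\cR)$ in the same way for the unforced equation.

\begin{thm}\label{cost}
There are absolute constants $c,\eps_0,\cR_0>0$ and a constant $C=C(d)$ such that, for $0<\eps\le\eps_0$ and $\cR\ge\cR_0$,
$$c\,\eps^{-2}e^{c\cR}\le\mathsf N(\eps,\cR)\le26\,\eps^{-2}e^{C\cR},\qquad\mathsf N_0(\eps,\cR)\ge c\,\eps^{-2}e^{c\sqrt\cR}.$$
\end{thm}

For the lower bounds we hide a small unstable perturbation in the bias of random signs. The use of random signs is classical in numerical integration \cite{Bak}. The instability is that of the Kolmogorov flow \cite{MeSi}, which we need in a nonlinear form and with variable amplitude.

In the next two lemmas $\nu=2$, and time is measured by $\theta=T-t$. We consider the solution
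$$\bar u=A(\theta)\sin(x_2)\,e_1$$
in two cases. In the first, $A$ is constant and $f=\bar u$. In the second, $A(\theta)=A(0)e^{-\theta}$ and $f=0$. Let $u^\delta$ be the solution with the same force and with datum $\bar u(0)+\delta\cos(x_1/2)e_2$.

\begin{lem}\label{instab}
There is an absolute constant $c_1>0$ with the following property. If $\delta>0$, and if $A\ge144$ and $\|u^\delta-\bar u\|_\infty\le c_1A$ at each time of $[0,\theta]$, then
$$\|(u^\delta-\bar u)(\theta)\|_\infty^2\ge\frac{\delta^2}8\exp\Big(\frac1{16}\int_0^\theta A(s)\,ds\Big).$$
\end{lem}

\begin{lem}\label{stab}
Let $u$ be a mild solution on $[0,\theta_*]$, $\theta_*>0$, with datum $G$ and $|u|\le K/2$. For each $\eta>0$ there is $\rho>0$ with the following property. If $|G'|\le K/2$ and $\|P_\rho(G'-G)\|_\infty\le\rho$, then the solution $u'$ with datum $G'$ and the same force exists on $[0,\theta_*]$, satisfies $|u'|\le K$, and $\|(u'-u)(\theta_*)\|_\infty\le\eta$.
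\end{lem}

\begin{proof}[Proof of Theorem \ref{cost}]
\textbf{Step 1. The upper bound.} Use the constant rate $\lambda=576\pi\beta^2K^2/\nu$, which satisfies \eqref{lam} with $n_0=0$. By Proposition \ref{key}, the average of $\lceil12\eps^{-2}\rceil\le13\eps^{-2}$ independent copies of $\Xi(0,0)$ is unbiased and has accuracy $\eps$. By Lemma \ref{size}, each copy uses on average at most $2e^{15\lambda T}$ particles. Each particle needs at most one evaluation of the data, and $O(d)$ other operations.

\textbf{Step 2. Two solutions that separate.} Take $\nu=2$ and $K=4A(0)$. In the forced case, let $A=144$ and $\Theta=2\cR/K^2$. In the unforced case, let $K=\sqrt{2\cR}$ and $\Theta=1$. Then $K^2\Theta/\nu=\cR$, and $A\ge144$ on $[0,\Theta]$ if $\cR_0$ is large. The integral $I=\int_0^\Theta A$ is at least $c\cR$ in the first case and at least $c\sqrt\cR$ in the second. Put
$$\eta=12\eps K,\qquad\delta=3\eta\,e^{-I/32}.$$
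For $\cR_0$ large and $\eps_0$ small, $\delta<\eta\le\min\{1,c_1\}A$ on $[0,\Theta]$.

Suppose that $\|u^\delta-\bar u\|_\infty$ stayed below $\eta$ on $[0,\Theta]$. Lemma \ref{instab} would then give $\eta^2\ge9\eta^2/8$. So there is a first time $\theta_*\in(0,\Theta]$ at which this norm equals $\eta$. By periodicity, the norm is attained at some point $x_*$. Note that $|u^\delta|\le K/2$ on $[0,\theta_*]$. We take $T=\theta_*$. By translation invariance, we may suppose that the algorithm has to compute the velocity at $(\theta_*,x_*)$.

\textbf{Step 3. Random data.} Divide $[0,4\pi)$ into $k$ equal intervals with left endpoints $a_j$. Let $b$ be the $4\pi$-periodic function equal to $A(0)\sigma_j$ on the $j$-th interval, where $\sigma_j=\pm1$. The field
$$G'=\bar u(0)+b(x_1)e_2$$
is divergence free, and $|G'|\le K/2$. For $h\in\{0,\delta\}$, let $\bP_h$ make the signs independent with means $h\cos(a_j/2)/A(0)$.

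Under $\bP_h$, the Fourier coefficients of $b-h\cos(x_1/2)$ are uniformly bounded, and each of them tends to zero in mean square as $k\to\infty$. Hence $\|P_\rho(G'-u^h(0))\|_\infty\to0$ in probability for each $\rho>0$. By Lemma \ref{stab}, for large $k$ the following holds with $\bP_h$-probability at least $15/16$: the data are admissible, and the velocity at $(\theta_*,x_*)$ is within $\eps K$ of $u^h(\theta_*,x_*)$.

\textbf{Step 4. Testing.} Take an algorithm of accuracy $\eps$ and cost $n$, and interrupt it if it asks for more than $16n$ evaluations. For admissible data, the interruption has probability at most $1/16$, and so has an error larger than $4\eps K$. With $\bP_h$-probability at least $13/16$, the interrupted algorithm therefore returns a vector within $5\eps K$ of $u^h(\theta_*,x_*)$. These two targets are $12\eps K$ apart. So the laws of the run under $\bP_\delta$ and $\bP_0$ are at total variation distance at least $5/8$.

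On the other hand, an evaluation reveals at most one new sign. The relative entropy of a sign of mean $\mu$ with respect to a fair sign is at most $\mu^2$. By the chain rule, the relative entropy of the two laws is at most $16n\delta^2/A(0)^2$. Pinsker's inequality gives
$$\Big(\frac58\Big)^2\le\frac{8n\delta^2}{A(0)^2}=8\cdot144^2\,n\,\eps^2e^{-I/16}.$$
Thus $n\ge c\,\eps^{-2}e^{I/16}$, which proves both lower bounds.
\end{proof}

\begin{rmk}
The lower bounds use that no derivatives of the data are controlled. For data with bounded derivatives of high order, grid methods have a better dependence on $\eps$. For the unforced equation, we leave open the gap between the exponents $\sqrt\cR$ and $\cR$.
\end{rmk}

\section{Two related topics}

The idea of Proposition \ref{key} applies to any polynomial Volterra equation. In this generality it is simpler to let the number of averaged copies grow with the generation.

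Let $\mathsf E$ be a measurable space and $V$ a Euclidean space. Let $\tau>0$ be a random time with $\bP(\tau\le s)\le c_0s^\alpha$ for all $s>0$, where $\alpha>0$. For each $z=(t,x)\in[0,T]\times\mathsf E$, let $x_1,\dots,x_l\in\mathsf E$ be random points and $\Phi_z:V^l\to V$ a random map, all jointly measurable in $z$ and the randomness. Assume that $\Phi_z$ is affine in each argument, that it does not depend on its arguments when $t+\tau\ge T$, and that
$$|\Phi_z(y_1,\dots,y_l)|\le W_z\prod_{i=1}^l(1+|y_i|),\qquad EW_z^2\le w .$$
Consider the equation
\begin{equation}\label{volt}
u(z)=E\,\Phi_z\big(u(t+\tau,x_1),\dots,u(t+\tau,x_l)\big).
\end{equation}
To a particle of generation $n$ at $z$ we assign the value $\Phi_z(\bar\Xi_1,\dots,\bar\Xi_l)$. Here $\bar\Xi_i$ is the average of the values of $m_n=\lceil\log(n+2)\rceil$ particles of generation $n+1$ at $(t+\tau,x_i)$, and all particles use independent randomness. Let $\Xi$ be the value of the root.

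\begin{thm}\label{general}
If $u$ solves \eqref{volt} and $|u|\le K$, then $u=E\,\Xi$. The second moment of $\Xi$ and the mean number of particles are bounded by a constant depending only on $K,w,l,c_0,\alpha$ and $T$.
\end{thm}

\begin{proof}
We have $Ee^{-n\tau}\le c_0\Gamma(1+\alpha)n^{-\alpha}$. So the mean number of particles born in generation $n\ge1$ is at most $(Clm_ne^Tn^{-\alpha})^n$, which is summable.

Truncate at generation $N$ with the values of $u$, as in Proposition \ref{key}. Given the randomness of their parent, the $\bar\Xi_i$ are independent. Since $\Phi_z$ is affine in each argument, \eqref{volt} shows by backward induction that every truncated value has mean $u$. The suprema $S_n$ of their second moments satisfy
$$S_n\le w\Big(1+\sqrt{K^2+S_{n+1}/m_n}\Big)^{2l}.$$
Let $S=\max\{K^2,w(2+K)^{2l}\}$ and choose $n_0$ with $m_{n_0}\ge S$. Then $S_n\le S$ for $n_0\le n\le N$, so $S_0$ is bounded independently of $N$. We conclude as in Step 4 of Proposition \ref{key}.
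\end{proof}

\subsection{No-slip boundary conditions}

Let $\mathcal O\subset\bR^d$ be a bounded smooth domain, and let $\mathcal S_s$ be its Stokes semigroup with the no-slip condition. Let $u^0$ be the solution of the linear Stokes problem with data $(G,f)$, and assume that it is bounded. Fix $r>d$. By the results of Giga \cite{Giga1,Giga2} and the Gagliardo--Nirenberg inequality, for $0<s\le T$ the operator $\mathcal S_s\mathbf P\dv$ maps $L^r(\mathcal O)$ to $C(\overline{\mathcal O})$ with norm at most $Cs^{-\gamma}$, where $\gamma=\frac12+\frac d{2r}<1$. It therefore has a kernel $k_s(x,y)$ with $\int_{\mathcal O}|k_s(x,y)|\,dy\le Cs^{-\gamma}$. The Navier--Stokes equation in $\mathcal O$ reads
\begin{equation}\label{noslip}
u(t,x)=u^0(t,x)+\int_0^{T-t}\!\!\int_{\mathcal O}k_s(x,y)(u\otimes u)(t+s,y)\,dy\,ds .
\end{equation}

Draw $\tau$ with density proportional to $s^{-\gamma}$ on $(0,T)$. Then draw $x_1=x_2=y$ with density proportional to $|k_\tau(x,y)|$. Let $\Phi_z(y_1,y_2)$ be $u^0(z)$ plus $1_{\{t+\tau<T\}}k_\tau(x,y)(y_1\otimes y_2)$ divided by the joint density of $(\tau,y)$. The weight $W_z$ is bounded, so Theorem \ref{general} yields the following.

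\begin{cor}
Every bounded solution of \eqref{noslip}, whatever its size, equals $E\,\Xi$. The functional $\Xi$ is built from the linear Stokes problem alone, has finite variance, and lives on a tree of finite mean size.
\end{cor}

\subsection{Semilinear equations in high dimension}

Consider the equations treated in \cite{HOTTW}, with the Brownian generator:
\begin{equation}\label{semi}
\partial_tv+\tfrac12\Delta v+H\big(t,x,v,b_1\cdot\nabla v,\dots,b_j\cdot\nabla v\big)=0,\qquad v(T)=g .
\end{equation}
Here $H$ is a polynomial of degree $l$ in its last $j+1$ arguments, with coefficients depending on $(t,x)$, and $|b_i(t,x)|\le1$.

\begin{cor}
Let $v$ be a mild solution of \eqref{semi} on $[0,T]$, continuously differentiable in $x$. Suppose that $|v|$, $|\nabla v|$ and the coefficients of $H$ are bounded by $K$. Then $v(t,x)$ has an unbiased branching estimator whose variance and mean number of particles are bounded in terms of $K,j,l$ and $T$ only, independently of the dimension.
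\end{cor}

\begin{proof}
Put $u=(v,b_1\cdot\nabla v,\dots,b_j\cdot\nabla v)$, and let $b$ be the matrix with rows $b_i(t,x)$. Duhamel's formula and Gaussian integration by parts give
\begin{align*}
u(t,x)={}&E\big[(g,b\nabla g)(x+\sqrt{T-t}\,\xi)\big]\\
&+\int_0^{T-t}E\big[(1,s^{-1/2}b\xi)\,H(\cdot,\cdot,u)(t+s,x+\sqrt s\,\xi)\big]ds,
\end{align*}
where $b$ is always evaluated at $(t,x)$. Draw $\tau$ with density $(2\sqrt{Ts})^{-1}$ on $(0,T)$, and let every $x_i$ be $x+\sqrt\tau\,\xi$. The weight in front of $H$ becomes $2\sqrt T(\sqrt\tau,b\xi)$, whose second moment is at most $4T(T+j)$. In each monomial of $H$, take the $i$-th factor from the $i$-th argument of $\Phi_z$. This is an equation of the form \eqref{volt}, with constants independent of $d$.
\end{proof}

For this class, the small maturity condition of \cite{HOTTW} can thus be dropped. Accuracy $\eps$ requires $C\eps^{-2}$ particles, compared with the cost $\eps^{-2-\delta}$, $\delta>0$, of the biased multilevel Picard method \cite{HJK}.

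\section{Appendix}

\subsection{Proof of Lemma \ref{instab}}

The difference $v=u^\delta-\bar u$ is a smooth planar field of mean zero, with periods $4\pi$ in $x_1$ and $2\pi$ in $x_2$. Write $v=(-\partial_2\psi,\partial_1\psi)$ and $\omega=\Delta\psi$. Then
\begin{equation}\label{vort}
\partial_\theta\omega=\Delta\omega+A\sin(x_2)\,\partial_1(\omega+\psi)+v\cdot\nabla\omega .
\end{equation}
Let $\omega_\kappa$, for $\kappa\in(\frac12\bZ\times\bZ)\setminus\{0\}$, be the Fourier coefficients of $\omega$, and put $b_\kappa=1-|\kappa|^{-2}$. We have $b_\kappa=-3$ for $\kappa=\pm(\frac12,0)$, and $b_\kappa\ge0$ otherwise. Write $w_n$ and $b_n$ for the values of $\omega_\kappa$ and $b_\kappa$ at $\kappa=(\frac12,n)$. In particular $b_1=\frac15$ and $b_2=\frac{13}{17}$. Set
$$\mathcal E=-\frac12\sum_\kappa b_\kappa|\omega_\kappa|^2 .$$
The last two terms of \eqref{vort} are orthogonal to $\omega+\psi$. Hence
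\begin{equation}\label{Edot}
\dot{\mathcal E}=\sum_\kappa(|\kappa|^2-1)|\omega_\kappa|^2\ge-\frac32|w_0|^2 .
\end{equation}
Put $a=A/4$, $y=(w_{-1}-w_1)/2$ and $z=(w_{-2}+w_2)/2$. From \eqref{vort},
\begin{equation}\label{modes}
\dot w_0=-\frac14w_0+\frac25ay+\cN,\qquad\dot y=-\frac54y+3aw_0+ab_2z+\cN',
\end{equation}
where $\cN$ and $\cN'$ are the corresponding combinations of Fourier coefficients of $v\cdot\nabla\omega$. Define
$$\cL=\mathcal E+\mathrm{Re}(\bar w_0y).$$
Then $\cL(0)=3\delta^2/16$, and
\begin{equation}\label{Lup}
\cL\le3|w_0|^2+|w_0||y|-\frac25|y|^2-2b_2|z|^2\le4|w_0|^2-2b_2|z|^2 .
\end{equation}

Consider a time at which $\cL>0$. By \eqref{Lup}, $|y|\le5|w_0|$ and $b_2|z|\le\frac32|w_0|$. Moreover $\mathcal E\ge-5|w_0|^2$, so
$$\sum_{\kappa\ne\pm(1/2,0)}b_\kappa|\omega_\kappa|^2\le16|w_0|^2 .$$
Let $v^o$ be the part of $v$ with $\kappa_1\notin\bZ$, and let $v^e=v-v^o$. The terms of the last sum with $\kappa_1\notin\bZ$ have $b_\kappa\ge\frac15$. Hence the $L^2$ norm of $v^o$ on a period cell is at most $C|w_0|$.

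Now $v\cdot\nabla\omega=\mathrm{curl}\,\dv(v\otimes v)$, and only $v^o\otimes v^e+v^e\otimes v^o$ contributes to the modes with $\kappa_1=\frac12$. Therefore $|\cN|+|\cN'|\le C\|v\|_\infty|w_0|$. Combining this with \eqref{Edot} and \eqref{modes}, we get
\begin{align*}
\dot\cL&\ge-\frac32|w_0|^2-\frac32|w_0||y|+3a|w_0|^2-ab_2|w_0||z|-C\|v\|_\infty|w_0|^2\\
&\ge\Big(\frac32a-9-C\|v\|_\infty\Big)|w_0|^2 .
\end{align*}
Since $a\ge36$, the bracket is at least $a$ when $c_1$ is small. By \eqref{Lup}, $\dot\cL\ge A\cL/16$. So $\cL$ stays positive, and $\cL(\theta)\ge\cL(0)\exp(\frac1{16}\int_0^\theta A)$. Finally $|w_0|\le\frac12\|v\|_\infty$, so $\cL\le\|v\|_\infty^2$. The lemma follows.\qed

\subsection{Proof of Lemma \ref{stab}}

By the local theory, there is $\theta_0\in(0,\theta_*)$ such that a solution which is bounded by $3K/4$ at some time exists and is bounded by $K$ for a further time $\theta_0$. Let $\rho<\theta_0$, and put
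$$D(\theta)=\|(u'-u)(\theta)\|_\infty,\qquad e(\theta)=K1_{\{\theta<\rho\}}+\rho .$$
Then $\|P_\theta(G'-G)\|_\infty\le e(\theta)$. As long as $|u'|\le K$, equation \eqref{mild} and Lemma \ref{oseen} give the hypothesis of \eqref{gron}. Hence $D(\theta)\le C\sqrt\rho$ for such $\theta\in[\theta_0,\theta_*]$, with $C$ independent of $\rho$ and $G'$. Choose $\rho$ so that $C\sqrt\rho\le\min\{\eta,K/4\}$. Then $|u'|\le3K/4$ at these times, so the solution can be continued in steps of length $\theta_0$ up to $\theta_*$.\qed

\end{document}
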